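\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ini}{in}

\title{The growth of noetherian FI- and OI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $\FI$- or $\OI$-algebra that is finitely generated in width one over a field is noetherian, and its Krull dimension is eventually linear with integer slope. We show that noetherianity alone does not force this behavior: every non-negative rational number is the slope of a finitely generated noetherian algebra. On the other hand, we prove a version of Krull's height theorem, which implies that a noetherian graded algebra, with generators of any width, has dimension at most $n^{1+o(1)}$ in width $n$. We also prove that a finitely generated noetherian $\FI$-algebra with irreducible spectra has eventually linear dimension.
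\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An {\bf $\FI$-algebra} is a sequence of commutative rings $A_0, A_1, \ldots$ with a homomorphism $A_m \to A_n$ for each injection $[m] \to [n]$, compatible with composition. An {\bf $\OI$-algebra} is defined in the same way using only increasing injections. In this paper, we ask what the ascending chain condition on ideals of $A$ implies about the Krull dimension of $A_n$. The answers are summarized in \S\ref{ss:results}.

\subsection{Motivation}

\subsubsection{Algebras of width one}

The basic example is the polynomial algebra $A_n=\bk[x_{a,i} \mid a \in [c],\ i \in [n]]$ over a field $\bk$, in which injections act on the second index. It is noetherian, by work of Cohen \cite{Cohen}, Aschenbrenner--Hillar \cite{AH}, and Hillar--Sullivant \cite{HS}; see \cite{NR2} for the formulation used here. Nagel and R\"omer \cite{NR1} proved that its graded quotients have rational Hilbert series, and deduced that their dimensions are eventually of the form $an+b$ with $a$ and $b$ integers. Krone, Leykin, and Snowden \cite{KLS} gave a second proof of rationality. Nagel \cite{Nagel} extended both results to modules, and proved the one on dimension without a grading.

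\subsubsection{Algebras of larger width}

Much less is known if the generators carry several moving indices. The polynomial algebra $\bk[x_{i,j}]$, with injections acting on both indices, is not noetherian: the monomials corresponding to cycles generate an ideal that is not finitely generated (\cite[Example~3.8]{HS}, \cite[Proposition~4.8]{NR2}). Some of its quotients are noetherian, such as the toric algebras of Draisma, Eggermont, Krone, and Leykin \cite{DEKL}. However, these embed into algebras of width one, so their dimension is $O(n)$ for a reason unrelated to chain conditions. This leads to the following problem.

\begin{problem} \label{prob}
Let $A$ be a finitely generated noetherian $\FI$- or $\OI$-algebra over a field. Must $\dim(A_n)/n$ converge to an integer?
\end{problem}

As we recall it, an affirmative answer is conjectured by Nagel and R\"omer in the journal version of \cite{NR2}; we have not been able to check the wording there. As far as we know, the only general upper bound available before now was the trivial one, $\dim(A_n)=O(n^w)$ for generators of width at most $w$, which does not use noetherianity.

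\subsection{Fundamental definitions} \label{ss:defs}

Let $\cC$ be an essentially small category. A {\bf $\cC$-algebra} is a functor $A$ from $\cC$ to commutative rings. We write $\phi_*$ for $A(\phi)$. An {\bf ideal} of $A$ is a family of ideals $J(x) \subset A(x)$ preserved by the maps $\phi_*$. The ideal generated by elements $f_i \in A(x_i)$ has as its value at $y$ the ideal generated by all $\phi_*(f_i)$ with $\phi \colon x_i \to y$. We call $A$ {\bf noetherian} if its ideals satisfy the ascending chain condition. In that case, every generating set of an ideal has a finite subset that still generates.

The categories of main interest are $\FI$ (finite sets and injections) and $\OI$ (finite totally ordered sets and increasing injections). For these we put $A_n=A([n])$, and say that its elements have {\bf width} $n$. Except in Theorem~\ref{thm:height}, Corollary~\ref{cor:height}, and Remark~\ref{rmk:other}, our $\cC$-algebras take values in algebras over a fixed field $\bk$ of arbitrary characteristic. We use three further terms:
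\begin{itemize}
\item $A$ is {\bf finitely generated} if there are finitely many elements whose images under the maps $\phi_*$ generate each $A_n$ as a $\bk$-algebra.
\item $A$ is {\bf graded} if each $A_n$ is $\bN$-graded with finite dimensional pieces $A_{n,j}$, and the $\phi_*$ preserve degree. Its {\bf Hilbert series} is then $\sum_{n,j} \dim_{\bk}(A_{n,j}) s^n t^j$. It is {\bf standard graded} if each $A_n$ is generated over $\bk$ in degree one.
\item $A$ is {\bf integral} if each $A_n$ is a domain and each $\phi_*$ is injective.
\end{itemize}

\subsection{Main results} \label{ss:results}

\subsubsection{The height theorem}
Let $A$ be a noetherian $\FI$- or $\OI$-algebra whose values are noetherian rings, and let $J$ be an ideal. For every $\epsilon>0$, the minimal primes of $J_n$ have height $O(n^{1+\epsilon})$ (Corollary~\ref{cor:height}). Krull's theorem gives only $O(n^w)$, where $w$ bounds the widths of the generators of $J$. In particular, if $A$ is finitely generated, graded, and noetherian, then
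\begin{displaymath}
\dim(A_n) = O(n^{1+\epsilon}) \qquad \text{for every $\epsilon>0$}
\end{displaymath}
(Corollary~\ref{cor:graded}). The exponent $1$ is optimal. Thus the failure of noetherianity for $\bk[x_{i,j}]$ is shared by every finitely generated graded algebra whose dimension exceeds $n^{1+\delta}$ infinitely often for some $\delta>0$, whatever its equations.

\subsubsection{Irreducible spectra}
Problem~\ref{prob} has a positive answer for $\FI$-algebras such that $\Spec(A_n)$ is irreducible for large $n$. No grading is needed, and in fact $\dim(A_n)=an+b$ for $n \gg 0$, with $a$ and $b$ integers. The same holds for graded integral $\OI$-algebras (Theorem~\ref{thm:domain}).

\subsubsection{Fractional slopes}
In general, Problem~\ref{prob} has a negative answer for both categories. For all $p,q \ge 1$ there are finitely generated, graded, noetherian $\OI$- and $\FI$-algebras with $\dim(A_n)=p \lfloor n/q \rfloor$ (Theorem~\ref{thm:slopes}).

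\subsubsection{Hilbert series}
The rationality theorem of \cite{NR1} also fails to extend: there is a noetherian standard graded $\OI$-algebra, generated by one element of width two, whose Hilbert series is irrational (Theorem~\ref{thm:hilb}).

\subsection{Open problems}

These results answer Problem~\ref{prob} as stated, but they leave the following variants open.

\subsubsection{Removing the $\epsilon$}
We do not prove that $\dim(A_n)=O(n)$ in the graded case, nor that $\dim(A_n)/n$ has a limit. Is there always a limit, and is it rational? For algebras that are ungraded and have reducible spectra, the height theorem does not by itself bound the dimension.

\subsubsection{Standard graded $\FI$-algebras}
Our $\OI$-algebras of fractional slope are standard graded, but our $\FI$-algebras have non-trivial idempotents in degree zero. Can a standard graded noetherian $\FI$-algebra have a slope that is not an integer?

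\subsection{Technical highlights}

The height theorem comes from applying the chain condition to one auxiliary ideal. For a large integer $b$, consider the ideal generated by the powers $J_n^{b(n+1)}$ for all $n$. A generator of width $m$ has at most $n^m$ images in width $n$, and each vanishes to order greater than $bm$. An estimate of Golod--Shafarevich type shows that finitely many such families cannot generate $J_n^{b(n+1)}$ if the height is too large. The idea of playing finite generation of ideals against a count of dimensions is due to Stephenson and Zhang \cite{SZ}, who used it to show that noetherian graded algebras have subexponential growth.

To use the height theorem without a grading, we need a substitute for the vertex of a cone. Proposition~\ref{prop:small} supplies one: every finitely generated integral $\FI$-algebra has a quotient that is non-zero in each width and has dimension at most $n+O(1)$.

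\subsection{Outline}

\S\ref{s:height}. \textit{The height theorem.} We prove the theorem for any category with suitable bounds on its morphism sets, and then specialize it.

\S\ref{s:domain}. \textit{Integral algebras.} We show that the dimension of an integral algebra is eventually polynomial, construct small quotients, and deduce eventual linearity.

\S\ref{s:monomial}. \textit{Monomial algebras.} We construct the counterexamples. This section is independent of the previous two.

\subsection{Notation}

\begin{itemize}
\item $\bN$, $\bN_+$: the non-negative and the positive integers.
\item $[n]$: the set $\{1,\ldots,n\}$.
\item $\dim$, $\dim_{\bk}$: Krull dimension and vector space dimension.
\item $\hgt(\fp)$: the height of the prime $\fp$.
\end{itemize}

\section{The height theorem} \label{s:height}

\subsection{The statement}

A {\bf gauge} on a category $\cC$ assigns to each object $x$ an integer $r(x) \ge 1$ and a real number $N(x) \ge 2$ such that
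\begin{displaymath}
\vert \Hom(x,y) \vert \le N(y)^{r(x)}
\end{displaymath}
for all objects $x$ and $y$. For instance, $r([n])=n+1$ and $N([n])=n+2$ define a gauge on $\FI$ and on $\OI$.

\begin{theorem} \label{thm:height}
Let $\cC$ be an essentially small category with a gauge $(r,N)$. Let $A$ be a noetherian $\cC$-algebra whose values are noetherian rings, and let $J$ be an ideal of $A$. For each $\epsilon>0$ there is a constant $c$ such that
\begin{displaymath}
\hgt(\fp) \le c \cdot r(y) \cdot N(y)^{\epsilon}
\end{displaymath}
for every object $y$ and every prime $\fp$ of $A(y)$ that is minimal over $J(y)$.
\end{theorem}

\subsection{A lemma on local rings}

We first show that if a few elements of high order generate a small power of the maximal ideal, then the dimension is small.

\begin{lemma} \label{lem:local}
Let $(R,\fm)$ be a noetherian local ring of dimension $h$, with $\fm$ generated by $\mu$ elements. Let $g_i \in \fm^{e_i}$ be finitely many elements, with $e_i \ge 1$, and suppose that the ideal $\fa$ they generate contains $\fm^D$, where $D \ge 1$. Let $T \ge 2$ be a real number with $\sum_i T^{-e_i} \le 1/2$. Then for every integer $b \ge 1$ we have
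\begin{displaymath}
h \le b D \, T^2 (\mu+1)^{1/b}.
\end{displaymath}
\end{lemma}

\begin{proof}
Let $L(j)$ be the length of $R/\fm^j$, with the convention that $\fm^j=R$ for $j \le 0$. We claim that
\begin{equation} \label{eq:growth}
L(j) \le T^j L(D)
\end{equation}
for all integers $j$. For $j \le 0$ the left side vanishes, and for $0<j \le D$ it is at most $L(D)$. We treat $j>D$ by induction. We have $\fm^j \subset \fm^D \subset \fa$. Hence $R/\fa$ has length at most $L(D)$, and multiplication by the $g_i$ defines a surjection $\bigoplus_i R/\fm^{j-e_i} \to \fa/\fm^j$. It follows that
\begin{displaymath}
L(j) \le L(D)+\sum_i L(j-e_i) \le L(D) \big( 1+\tfrac{1}{2} T^j \big) \le T^j L(D),
\end{displaymath}
which proves \eqref{eq:growth}.

The associated graded ring of $R$ has dimension $h$ and is generated over $R/\fm$ by $\mu$ elements of degree one. Counting monomials in these gives $L(D) \le (\mu+1)^D$. Some $h$ of the generators are algebraically independent, and counting monomials in those gives $L(j+1) \ge \binom{h+j}{j} \ge (h/j)^j$ for $j \ge 1$. Combining these bounds with \eqref{eq:growth}, we obtain
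\begin{displaymath}
(h/j)^j \le T^{j+1} (\mu+1)^D \le T^{2j} (\mu+1)^D.
\end{displaymath}
Now put $j=bD$ and take $j$th roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
The radicals of the $J(x)$ form an ideal of $A$ with the same minimal primes, so we may assume that each $J(x)$ is radical. Since $A$ is noetherian, $J$ is generated by finitely many elements, say at objects $z_1, \ldots, z_l$. Thus $J(y)$ is generated by $\mu(y)$ elements, where $\mu(y) \le \sum_i N(y)^{r(z_i)}$. As $N(y) \ge 2$, there is a constant $w$ such that
\begin{displaymath}
\mu(y)+1 \le N(y)^w \qquad \text{for all $y$.}
\end{displaymath}
Fix an integer $b \ge 1$ with $(w+2)/b \le \epsilon$.

Let $I$ be the ideal of $A$ generated by the sets $J(x)^{b r(x)}$, as $x$ runs over all objects. Since $A$ is noetherian, $I$ is generated by finitely many elements
\begin{displaymath}
f_i \in J(x_i)^{b r(x_i)}, \qquad 1 \le i \le s,
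\end{displaymath}
and we may take $s \ge 1$.

Let $\fp$ be minimal over $J(y)$, and let $(R,\fm)$ be the localization of $A(y)$ at $\fp$. Since $J(y)$ is radical, we have $\fm=J(y)R$. Put $D=b r(y)$. By the definition of $I$, we have $\fm^D \subset I(y)R$. The ideal $I(y)R$ is generated by the elements $\phi_*(f_i)$ with $\phi \in \Hom(x_i,y)$, and $\phi_*(f_i)$ lies in $\fm^{b r(x_i)}$. Put $T=2s N(y)^{1/b}$. Then $T \ge 2$, and
\begin{displaymath}
\sum_{i=1}^s \vert \Hom(x_i,y) \vert \cdot T^{-b r(x_i)}
\le \sum_{i=1}^s \left( \frac{N(y)}{T^b} \right)^{r(x_i)}
= \sum_{i=1}^s (2s)^{-b r(x_i)} \le \frac{1}{2}.
\end{displaymath}
Lemma~\ref{lem:local} therefore applies, and gives
\begin{displaymath}
\hgt(\fp) \le b D\, T^2 N(y)^{w/b} = 4s^2b^2 \cdot r(y) \cdot N(y)^{(w+2)/b}.
\end{displaymath}
Neither $s$ nor $b$ depends on $y$ or $\fp$, so we can take $c=4s^2b^2$.
\end{proof}

\subsection{Some consequences}

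\begin{corollary} \label{cor:height}
Let $A$ be a noetherian $\FI$- or $\OI$-algebra whose values are noetherian rings, and let $J$ be an ideal. For each $\epsilon>0$ there is a constant $c$ such that, for all $n \ge 1$, every minimal prime of $J_n$ has height at most $cn^{1+\epsilon}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:height} with $r([n])=n+1$ and $N([n])=n+2$.
\end{proof}

\begin{corollary} \label{cor:graded}
Let $A$ be a finitely generated, graded, noetherian $\FI$- or $\OI$-algebra. Then $\dim(A_n)=O(n^{1+\epsilon})$ for every $\epsilon>0$.
\end{corollary}

\begin{proof}
Let $J$ be the ideal spanned by the homogeneous elements of positive degree. Suppose $A_n \ne 0$, and let $\fq$ be a minimal prime of $A_n$ with $\dim(A_n/\fq)=\dim(A_n)$. Then $\fq$ is homogeneous, and the degree zero part of $A_n/\fq$ is a finite dimensional domain, hence a field. Thus $\fp=\fq+J_n$ is a maximal ideal. Since $A_n/\fq$ is a finitely generated domain over $\bk$, we have $\hgt(\fp) \ge \hgt(\fp/\fq)=\dim(A_n)$. As $A_n/J_n$ is artinian, $\fp$ is minimal over $J_n$, and Corollary~\ref{cor:height} applies.
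\end{proof}

\begin{remark} \label{rmk:other}
Theorem~\ref{thm:height} also covers the category of finite dimensional vector spaces over $\mathbf{F}_q$ with linear injections, and the opposite of the category of finite sets with surjections. On an object of dimension or cardinality $n$, take $r=n+1$, and take $N=q^{n+1}$ or $N=2^{n+1}$ respectively. The conclusion is that heights grow subexponentially in $n$.
\end{remark}

\section{Integral algebras} \label{s:domain}

\subsection{The main theorem}

This section is devoted to the following result.

\begin{theorem} \label{thm:domain}
Let $A$ be finitely generated and noetherian. Suppose that either
\begin{enumerate}
\item[(a)] $A$ is an $\FI$-algebra and $\Spec(A_n)$ is irreducible for $n \gg 0$; or
\item[(b)] $A$ is a graded integral $\OI$-algebra.
\end{enumerate}
Then there are integers $a \ge 0$ and $b$ such that $\dim(A_n)=an+b$ for $n \gg 0$.
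\end{theorem}

We need two propositions, neither of which assumes noetherianity.

\subsection{Polynomial growth}

The next proof uses the encoding of increasing tuples by monomials from \cite[\S 4.2]{GS}; compare \cite[\S 7.1]{SS}. Counting a transcendence basis by means of a monomial ideal is the method behind Kolchin's dimension polynomial, and \cite{FK} develops it for general matroids.

\begin{proposition} \label{prop:poly}
Let $B$ be a finitely generated integral $\FI$- or $\OI$-algebra. Then $\dim(B_n)$ agrees with a polynomial in $n$ for $n \gg 0$.
\end{proposition}

\begin{proof}
A finitely generated $\FI$-algebra is finitely generated as an $\OI$-algebra, so we may work with $\OI$. Choose generators $f_j \in B_{d_j}$ for $1 \le j \le l$. Let $E_n$ be the set of pairs $e=(j,\pi)$ with $\pi \colon [d_j] \to [n]$ an increasing injection, and put $x_e=\pi_*(f_j)$. Order $E_n$ first by $j$, and then lexicographically by $\pi$. An increasing injection $\phi \colon [m] \to [n]$ induces an order-preserving injection $E_m \to E_n$, and $\phi_*(x_e)=x_{\phi e}$.

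Call $e \in E_n$ {\bf dependent} if $x_e$ is algebraic over the field $\bk(x_{e'} \mid e' \in E_n,\ e'<e)$. The $x_e$ with $e$ not dependent form a transcendence basis of $\Frac(B_n)$, so their number is $\dim(B_n)$. Since $\phi_*$ extends to an embedding of fraction fields, $\phi e$ is dependent whenever $e$ is.

Fix $j$ and write $d=d_j$. To the injection $\pi \colon [d] \to [n]$ with image $i_1<\cdots<i_d$, attach the monomial
\begin{displaymath}
\prod_{a=0}^d u_a^{i_{a+1}-i_a-1}, \qquad \text{where $i_0=0$ and $i_{d+1}=n+1$.}
\end{displaymath}
This is a bijection onto the monomials of degree $n-d$ in $\bk[u_0,\ldots,u_d]$. Multiplication by $u_a$ inserts a point into the $a$th gap, and so is realized by an increasing injection $[n] \to [n+1]$. Hence the dependent pairs $(j,\pi)$, for all $n$, correspond to the monomials of a monomial ideal $\fa_j$. We conclude that
\begin{displaymath}
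\dim(B_n)=\sum_{j=1}^l \dim_{\bk} \big( \bk[u_0,\ldots,u_{d_j}]/\fa_j \big)_{n-d_j},
\end{displaymath}
which is eventually polynomial by Hilbert's theorem.
\end{proof}

\subsection{Small quotients}

\begin{proposition} \label{prop:small}
Let $B$ be a finitely generated integral $\FI$-algebra. There are an ideal $J$ and a constant $c$ such that $J_n \ne B_n$ and $\dim(B_n/J_n) \le n+c$ for all $n$.
\end{proposition}

\begin{proof}
Choose $w \ge 1$ such that $B$ is generated in widths at most $w$. Extend $B$ to infinite sets and their injections by taking the direct limit over finite subsets. Let $C$ be a countably infinite set and put $\Omega=C \amalg \bN_+$. Then $B(\Omega)$ is a domain, and we regard $B(S)$ as a subring of it for $S \subset \Omega$. A permutation $\sigma$ of $\Omega$ carries $B(S)$ onto $B(\sigma S)$, and acts trivially on $B(S)$ if it fixes $S$ pointwise. We proceed in four steps. The first adapts a standard device from stability theory and the theory of exchangeable arrays, namely moving unwanted indices into an infinite reserve set.

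\textit{\textbf{Step 1:} independent elements.}
For a finite set $T \subset \bN_+$, put $R_T=B(C \cup T)$. Let $R_T^-$ be the $\bk$-subalgebra generated by the $R_U$ with $U \subsetneq T$. For $0 \le d \le w$, choose a subset $Y_d \subset R_{[d]}$ that is a transcendence basis of $\Frac(R_{[d]})$ over $\Frac(R_{[d]}^-)$. If $\vert T \vert=d$, the identity of $C$ and the increasing bijection $[d] \to T$ induce an isomorphism $R_{[d]} \to R_T$, which we write as $y \mapsto y_T$.

We claim that the elements $y_T$, for $\vert T \vert \le w$ and $y \in Y_{\vert T \vert}$, are algebraically independent over $\bk$. Suppose not, and take a non-trivial relation involving as few sets as possible. Let $T$ be one of largest cardinality among these sets, and let $U_1, \ldots, U_l$ be the others. No $U_i$ contains $T$. Write the relation as a polynomial in the elements $y_T$, whose coefficients are polynomials in the elements attached to the $U_i$. By minimality, some coefficient is non-zero in $B(\Omega)$.

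Choose a finite set $C_0 \subset C$ so that each element $y_U$ occurring in the relation lies in $B(C_0 \cup U)$. Let $\sigma$ be a permutation of $\Omega$ that fixes $C_0 \cup T$ pointwise and maps each $U_i \setminus T$ into $C$. Then $\sigma$ fixes the elements $y_T$ occurring in the relation, and maps those attached to $U_i$ into $R_{U_i \cap T} \subset R_T^-$. Applying $\sigma$ thus yields a non-trivial relation among the $y_T$ with coefficients in $R_T^-$. This contradicts the choice of $Y_{\vert T \vert}$, and proves the claim.

\textit{\textbf{Step 2:} an integral extension.}
By induction on $\vert T \vert \le w$, the ring $R_T$ is algebraic over the field generated by the $y_U$ with $U \subset T$. For $d \le w$, the ring $B_d$ is a finitely generated subalgebra of $R_{[d]}$. We can therefore choose finite subsets $Y'_d \subset Y_d$ such that, putting
\begin{displaymath}
P(S)=\bk[y_T \mid T \subset S,\ \vert T \vert \le w,\ y \in Y'_{\vert T \vert}] \qquad \text{for $S \subset \bN_+$,}
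\end{displaymath}
each $B_d$ with $d \le w$ is algebraic over $P([d])$. By Step~1, $P(S)$ is a polynomial ring in the displayed generators.

For $d \le w$, choose a non-zero $h_d \in P([d])$ such that the elements of $B_d$ are integral over $P([d])[1/h_d]$. For $\vert T \vert=d$, let $h_T \in P(T)$ be the image of $h_d$ under $R_{[d]} \to R_T$. Define subrings of $\Frac(B(\Omega))$ by
\begin{displaymath}
Q(S)=P(S)[1/h_T \mid T \subset S,\ \vert T \vert \le w], \qquad
\widetilde{B}(S)=Q(S)[B(S)].
\end{displaymath}
The ring $B(S)$ is generated by the $B(T)$ with $T \subset S$ and $\vert T \vert \le w$. Hence $\widetilde{B}(S)$ is integral over $Q(S)$.

\textit{\textbf{Step 3:} a specialization.}
Introduce variables $t_i$ for $i \in \bN_+$, and variables $z_{d,y,\alpha}$ for $0 \le d \le w$, $y \in Y'_d$, and $\alpha \in \{0,\ldots,w-1\}^d$. Let $c$ be the number of $z$ variables, which is finite. Define a $\bk$-algebra homomorphism $\psi \colon P(\bN_+) \to \bk[z,t]$ by
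\begin{displaymath}
\psi(y_T)=\sum_{\alpha} z_{d,y,\alpha} \, t_{i_1}^{\alpha_1} \cdots t_{i_d}^{\alpha_d}, \qquad T=\{i_1<\cdots<i_d\}.
\end{displaymath}
Suppose $\vert S \vert \le w$. The vectors $v_i=(1,t_i,\ldots,t_i^{w-1})$ with $i \in S$ are linearly independent over $\bk(t)$. For each $d$, so are the tensors $v_{i_1} \otimes \cdots \otimes v_{i_d}$ indexed by the $d$-element subsets of $S$. Thus $\psi$ sends the generators of $P(S)$ to linear forms in the $z$ variables that are linearly independent over $\bk(t)$. It follows that $\psi$ is injective on $P(S)$. In particular, $\psi(h_T) \ne 0$ for all $T$.

Let $F$ be an algebraic closure of $\bk(z,t)$. By the above, $\psi$ extends to $Q(\bN_+) \to F$. By integrality, it extends further to a homomorphism $\psi \colon \widetilde{B}(\bN_+) \to F$.

\textit{\textbf{Step 4:} the ideal.}
Let $J_n$ be the intersection of the kernels of the maps $\psi \circ \phi_* \colon B_n \to F$, taken over all injections $\phi \colon [n] \to \bN_+$. Then $J$ is an ideal of $B$, and $1 \notin J_n$.

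Suppose that $\phi$ is increasing. Extending it by the identity on $C$, we obtain a map $\phi_* \colon \widetilde{B}([n]) \to \widetilde{B}(\bN_+)$ that sends $y_T$ to $y_{\phi(T)}$ and $h_T$ to $h_{\phi(T)}$. The restriction of $\psi \circ \phi_*$ to $Q([n])$ depends on $\phi$ only through a renaming of the $t$ variables. Its kernel $\fq$ is therefore independent of $\phi$. Moreover, $Q([n])/\fq$ embeds into $\bk(z,t_1,\ldots,t_n)$, and so has dimension at most $n+c$.

Let $\fa \subset \widetilde{B}([n])$ be the intersection of the kernels of the $\psi \circ \phi_*$ over all increasing $\phi$. Then $\widetilde{B}([n])/\fa$ is an integral extension of $Q([n])/\fq$, so it too has dimension at most $n+c$. The dimension of a finitely generated $\bk$-algebra is the largest size of an algebraically independent subset, so the same bound holds for the subalgebra $B_n/(B_n \cap \fa)$. Finally, every injection $[n] \to \bN_+$ is a permutation of $[n]$ followed by an increasing map. Hence $J_n$ is the intersection of the finitely many conjugates of $B_n \cap \fa$ under permutations of $[n]$, and $\dim(B_n/J_n) \le n+c$.
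\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
A polynomial that is $O(n^{3/2})$ and takes values in $\bN$ for large $n$ has the form $an+b$ with integers $a \ge 0$ and $b$. Case~(b) thus follows from Proposition~\ref{prop:poly} and Corollary~\ref{cor:graded}.

Now consider case~(a). We first reduce to an integral algebra. Let $I_m$ be the set of $f \in A_m$ such that $\phi_*(f)$ is nilpotent for some injection $\phi \colon [m] \to [n]$. Any two injections $[m] \to [n]$ differ by a permutation of $[n]$, so $\phi_*(f)$ is then nilpotent for every injection into a sufficiently large set. It follows that $I$ is an ideal, and that $B=A/I$ has injective transition maps. The nilradical of $A_n$ is prime for $n \gg 0$, so $I_m$ is an increasing union of primes and is itself prime. Thus $B$ is integral. Since $I$ is finitely generated, $I_n$ is generated by nilpotent elements for $n \gg 0$, and so $\dim(A_n)=\dim(B_n)$ for such $n$.

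The algebra $B$ is finitely generated and noetherian. Let $J$ and $c$ be as in Proposition~\ref{prop:small}. Since $J_n \ne B_n$, there is a prime $\fp$ minimal over $J_n$. As $B_n$ is a finitely generated domain over $\bk$, we have
\begin{displaymath}
\dim(B_n)=\hgt(\fp)+\dim(B_n/\fp) \le \hgt(\fp)+n+c.
\end{displaymath}
This is $O(n^{3/2})$ by Corollary~\ref{cor:height}, and Proposition~\ref{prop:poly} finishes the proof.
\end{proof}

\section{Monomial algebras} \label{s:monomial}

\subsection{A criterion for noetherianity}

Fix $p,q \ge 1$. Let $P^{p,q}$ be the $\OI$-algebra whose value on $[n]$ is the polynomial ring in the variables $x_{a,T}$, where $a \in [p]$ and $T$ is a $q$-element subset of $[n]$. The maps are given by $\phi_*(x_{a,T})=x_{a,\phi(T)}$, and each variable has degree one.

Let $A$ be the quotient of $P^{p,q}$ by an ideal generated by monomials. Say that a monomial {\bf survives} if it is non-zero in $A$; its width is regarded as part of its data. The surviving monomials of width $n$ are a basis of $A_n$. For surviving monomials $u$ and $v$ of widths $m$ and $n$, write $u \preceq v$ if $\phi_*(u)$ divides $v$ for some increasing injection $\phi \colon [m] \to [n]$.

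Recall that a quasi-order is a {\bf well-quasi-order} if every infinite sequence $u_1, u_2, \ldots$ has terms $u_i \preceq u_j$ with $i<j$. The following is the usual Gr\"obner argument, as in \cite{Cohen,HS}. We include it since multiplication in $A$ can kill monomials.

\begin{proposition} \label{prop:wqo}
If $\preceq$ is a well-quasi-order on the surviving monomials, then $A$ is noetherian.
\end{proposition}

\begin{proof}
In each width, order the variables first by $a$ and then lexicographically by $T$, and order the monomials lexicographically. This is a well-order, and it is preserved by multiplication and by the maps $\phi_*$. For non-zero $f \in A_n$, let $\ini(f)$ be the largest surviving monomial appearing in $f$.

Suppose that an ideal $I$ is not finitely generated. Choose $f_1, f_2, \ldots$ in $I$ so that $f_j$ lies outside the ideal generated by its predecessors, and $\ini(f_j)$ is minimal among such elements of the same width. There are $i<j$, a map $\phi$, and a monomial $v$ with $\ini(f_j)=v \cdot \phi_*(\ini(f_i))$. This monomial survives, and every other monomial in $v \cdot \phi_*(f_i)$ is either smaller or zero. Subtracting a scalar multiple of $v \cdot \phi_*(f_i)$ from $f_j$ now contradicts the choice of $f_j$.
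\end{proof}

\subsection{Fractional slopes}

\begin{theorem} \label{thm:slopes}
Let $p,q \ge 1$.
\begin{enumerate}
\item[(a)] There is a finitely generated, standard graded, noetherian $\OI$-algebra $A$ with $\dim(A_n)=p \lfloor n/q \rfloor$ for all $n$.
\item[(b)] There is a finitely generated, graded, noetherian $\FI$-algebra with the same dimensions.
\end{enumerate}
Both algebras are reduced and equal $\bk$ in width zero.
\end{theorem}

The second part will follow from the first by a general construction. For an $\OI$-algebra $A$ and a finite set $S$, put
\begin{displaymath}
\widehat{A}(S)=\prod_{\omega} A(S,\omega),
\end{displaymath}
where $\omega$ runs over the total orders on $S$. Given an injection $\phi \colon S \to S'$ and an element $f=(f_{\omega})$, define the $\omega'$ component of $\phi_*(f)$ to be $\phi_*(f_{\omega})$, where $\omega$ is the pullback of $\omega'$. This makes $\widehat{A}$ an $\FI$-algebra.

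\begin{lemma} \label{lem:hat}
We have $\dim(\widehat{A}_n)=\dim(A_n)$. If $A$ is finitely generated, or noetherian, then so is $\widehat{A}$.
\end{lemma}

\begin{proof}
The ring $\widehat{A}_n$ is a product of $n!$ copies of $A_n$, which gives the first claim.

Let $e \in \widehat{A}_2$ be the idempotent belonging to the order $1<2$. The idempotent of $\widehat{A}(S)$ belonging to an order $\omega$ is the product of the $\phi_*(e)$ over the maps $\phi \colon [2] \to S$ that are increasing for $\omega$. Hence $\widehat{A}$ is generated by $e$ together with generators of $A$, each placed in the component of the standard order.

Let $I$ be an ideal of $\widehat{A}$. Then $I(S)$ is a product of ideals $I(S,\omega) \subset A(S,\omega)$. If $\phi \colon (S,\omega) \to (S',\omega')$ is increasing, then taking $\omega'$ components shows that $\phi_*$ maps $I(S,\omega)$ into $I(S',\omega')$. Thus the $I(S,\omega)$ form an ideal of $A$, and this ideal determines $I$. The chain condition therefore passes from $A$ to $\widehat{A}$.
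\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
For subsets of $[n]$, write $T<U$ if $\max(T)<\min(U)$. Let $A$ be the quotient of $P^{p,q}$ by the relations
\begin{displaymath}
x_{a,T} \, x_{b,U}=0 \qquad \text{unless $T=U$, $T<U$, or $U<T$.}
\end{displaymath}
These relations are preserved by increasing injections. They are squarefree monomials, so $A_n$ is reduced, and its dimension is the largest size of a set of variables whose product survives. A surviving monomial involves sets $T_1<\cdots<T_l$, which we call its {\bf blocks}. We have $l \le \lfloor n/q \rfloor$, equality is possible, and all $p$ variables may be used on each block. Hence $\dim(A_n)=p \lfloor n/q \rfloor$.

To prove noetherianity, we encode a surviving monomial $u$ of width $n$ as a word. Partition $[n]$ into the intervals $[\min T_i, \max T_i]$ and the remaining singletons, and read the parts from left to right. A remaining singleton gives the letter $\ast$. The interval of a block $T$ gives the letter in $\bN^p \times \bN^{q-1}$ that records the exponents of $x_{1,T}, \ldots, x_{p,T}$ and the sizes of the gaps between consecutive elements of $T$. Order $\bN^p \times \bN^{q-1}$ componentwise, and make $\ast$ comparable only to itself. This alphabet is well-quasi-ordered by Dickson's lemma.

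By Higman's lemma \cite{Higman}, any infinite sequence of words contains a word that is letterwise at most a subsequence of a later word. Suppose that the words of $u$ and $v$ are so related. Send each singleton of $u$ to the matching singleton of $v$, each block increasingly onto the matching block, and each gap of a block increasingly into the matching gap. This defines an increasing injection $\phi$ such that $\phi_*(u)$ divides $v$. Thus $A$ is noetherian by Proposition~\ref{prop:wqo}, which proves~(a). For~(b), take $\widehat{A}$ and apply Lemma~\ref{lem:hat}.
\end{proof}

\subsection{An irrational Hilbert series}

We now take $p=1$ and $q=2$, and allow blocks to be nested. Higman's lemma is then replaced by Kruskal's tree theorem, which Barter \cite{Barter} has also used to prove noetherianity of representations of a category. We need it in the following form \cite{Kruskal}. In any infinite sequence of finite rooted plane trees with labels in a well-quasi-ordered set, some tree embeds into a later one by an injection on vertices that preserves nearest common ancestors and left-to-right order, and weakly increases labels.

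Write $x_{i,j}$, with $i<j$, for the variables of $P^{1,2}$, and think of $x_{i,j}$ as an arc from $i$ to $j$. Two arcs {\bf cross} if they have the form $(i,j)$ and $(k,l)$ with $i<k<j<l$.

\begin{theorem} \label{thm:hilb}
Let $A$ be the quotient of $P^{1,2}$ by the products of two distinct arcs that cross or share an endpoint. Then $A$ is noetherian, and its Hilbert series is not a rational function.
\end{theorem}

\begin{proof}
A surviving monomial is a non-crossing partial matching of $[n]$ with a positive exponent on each arc. We attach to it a rooted plane tree. The vertices are a root labeled $\bullet$, the unmatched points labeled $\ast$, and the arcs labeled by their exponents. The parent of a point or arc is the innermost arc strictly enclosing it, or the root if there is none. Siblings are ordered from left to right. We order the exponents as usual, and make each of $\bullet$ and $\ast$ comparable only to itself.

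Suppose that the tree of $u$ embeds into the tree of $v$ as in Kruskal's theorem. The embedding sends unmatched points to unmatched points, and arcs to arcs of at least the same exponent. It preserves and reflects nesting, and preserves the left-to-right order of vertices that are not nested. It therefore induces an increasing injection $\phi$ on the underlying points, and $\phi_*(u)$ divides $v$. By Proposition~\ref{prop:wqo}, $A$ is noetherian.

Let $H=H(s,t)$ be the Hilbert series. In positive width, the first point is either unmatched or begins an arc. In the second case, the parts inside and to the right of that arc can be chosen independently. Hence
\begin{displaymath}
H=1+sH+\frac{s^2t}{1-t} H^2.
\end{displaymath}
The discriminant of this quadratic equation is $(1-s)^2-4s^2t/(1-t)$. It has a simple pole along $t=1$, so it is not a square in $\mathbf{C}(s,t)$. Thus $H$ is not rational.
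\end{proof}

\begin{thebibliography}{DEKL}

\bibitem[AH]{AH} M.~Aschenbrenner, C.~J.~Hillar. Finite generation of symmetric ideals. \emph{Trans. Amer. Math. Soc.} {\bf 359} (2007), 5171--5192.

\bibitem[Ba]{Barter} D.~Barter. Noetherianity and rooted trees. arXiv:1509.04228.

\bibitem[Co]{Cohen} D.~E.~Cohen. On the laws of a metabelian variety. \emph{J. Algebra} {\bf 5} (1967), 267--273.

\bibitem[DEKL]{DEKL} J.~Draisma, R.~H.~Eggermont, R.~Krone, A.~Leykin. Noetherianity for infinite-dimensional toric varieties. \emph{Algebra Number Theory} {\bf 9} (2015), 1857--1880.

\bibitem[FK]{FK} A.~Fornasiero, E.~Kaplan. Hilbert polynomials for finitary matroids. arXiv:2208.01560.

\bibitem[GS]{GS} S.~G\"unt\"urk\"un, A.~Snowden. The representation theory of the increasing monoid. arXiv preprint, December 2018.

\bibitem[Hi]{Higman} G.~Higman. Ordering by divisibility in abstract algebras. \emph{Proc. London Math. Soc.} (3) {\bf 2} (1952), 326--336.

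\bibitem[HS]{HS} C.~J.~Hillar, S.~Sullivant. Finite Gr\"obner bases in infinite dimensional polynomial rings and applications. \emph{Adv. Math.} {\bf 229} (2012), 1--25.

\bibitem[KLS]{KLS} R.~Krone, A.~Leykin, A.~Snowden. Hilbert series of symmetric ideals in infinite polynomial rings via formal languages. \emph{J. Algebra} {\bf 485} (2017), 353--362.

\bibitem[Kr]{Kruskal} J.~B.~Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.} {\bf 95} (1960), 210--225.

\bibitem[Na]{Nagel} U.~Nagel. Rationality of equivariant Hilbert series and asymptotic properties. \emph{Trans. Amer. Math. Soc.} {\bf 374} (2021). arXiv:2006.13083.

\bibitem[NR1]{NR1} U.~Nagel, T.~R\"omer. Equivariant Hilbert series in non-noetherian polynomial rings. \emph{J. Algebra} {\bf 486} (2017), 204--245.

\bibitem[NR2]{NR2} U.~Nagel, T.~R\"omer. FI- and OI-modules with varying coefficients. \emph{J. Algebra} {\bf 535} (2019), 286--322. arXiv:1710.09247.

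\bibitem[SS]{SS} S.~V~Sam, A.~Snowden. Gr\"obner methods for representations of combinatorial categories. \emph{J. Amer. Math. Soc.} {\bf 30} (2017), 159--203.

\bibitem[SZ]{SZ} D.~R.~Stephenson, J.~J.~Zhang. Growth of graded Noetherian rings. \emph{Proc. Amer. Math. Soc.} {\bf 125} (1997), 1593--1605.

\end{thebibliography}

\end{document}
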